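\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}

\title{Matrix coefficients of $SU(2)$ and Lieb's inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lieb's inequality for ambiguity functions gives the largest $L^p$-norm, $p>2$, of a matrix coefficient of the Heisenberg group. We study the same problem for $SU(2)$, with both vectors arbitrary. A matrix coefficient $F$ of two unit vectors of spin $j$ is shown to satisfy the sharp inequality $\int|F|^p\le 1/(pj+1)$ for all real $p\ge2$ if $j$ is sufficiently large, and for all $j$ if $p\ge16$. In these ranges the extremizers for $p>2$ are the pairs of coherent states, together with one more family in spin $1$. It follows that, for all but finitely many spins, the entropy bound of Lieb and Solovej holds for every fiducial vector.
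\end{abstract}

\maketitle

\section{Introduction}
The orthogonality relations give all matrix coefficients of unit vectors in a square integrable representation the same $L^2$-norm. Their $L^p$-norms for $p>2$ measure concentration, and the best upper bound is an uncertainty principle. For the Heisenberg group Lieb found this bound in \cite{L78} when one vector is a Gaussian, and in \cite{L90} for two arbitrary vectors. Scutaru \cite{Sc} asked for sharp estimates of this kind on other groups; see also the introduction of \cite{HZ}.

For semisimple groups the problem has been studied with one of the two vectors, the fiducial vector or window, fixed to be a coherent state. For $SU(2)$ this is Lieb's conjecture on spin coherent states \cite{L78}. After partial results by Schupp \cite{Sch} and Bodmann \cite{Bo}, it was proved by Lieb and Solovej \cite{LS}, and the cases of equality are determined in \cite{Fr}, \cite{KNOT}. Kulikov \cite{Ku} proved the corresponding result for $SU(1,1)$. Van Haastrecht and Zhang \cite{HZ} treat holomorphic discrete series for even $p$. The special choice of the window is essential in these papers. Abreu and Speckbacher \cite{AS} point out, in the setting of wavelets, that the available methods do not seem to give sharp constants for other windows.

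In this paper both vectors are free. Let $\pi$ be the representation of $SU(2)$ of spin $j$. The inequality in question is
\begin{equation}\label{eq:main}
\int_{SU(2)}|\ip{\pi(g)u}{v}|^p\,dg\le\frac{\|u\|^p\,\|v\|^p}{pj+1},\qquad p\ge2,
\end{equation}
and it is an equality if $u$ and $v$ are coherent states. We prove \eqref{eq:main} for all $j$ when $p\ge16$ (Theorem \ref{thm:largep}), and for all $p\ge2$ when $j$ exceeds an absolute constant (Theorem \ref{thm:largespin}). In both cases we find all extremizers. The second theorem includes a stability estimate and the sharp entropy inequality for an arbitrary fiducial vector. We know of no earlier sharp result for $SU(2)$ in which both vectors are free. We do not prove \eqref{eq:main} in the remaining bounded region, that is, for $2<p<16$ and finitely many spins, and our threshold for the spin is not effective.

The problem differs from the one with a coherent window even for $p=4$. All components of $\pi\otimes\pi$ now contribute, and those of small dimension have the largest weight. There are also other extremizers: in spin $1$ the vector of weight zero has the matrix coefficient $\cos\be$, which gives equality in \eqref{eq:main} for every $p$. For larger compact groups the analogous statement can be false, see Remark \ref{rem:final}.

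For large $p$ we differentiate the Euler--Lagrange equation along the group and take a trace, somewhat in the spirit of Lawson and Simons \cite{LaSi}. This compares the exponents $p$ and $p-2$, unless both vectors are weight vectors. For large spin we combine concentration-compactness \cite{Li} with an expansion near the extremizers, following the scheme of Bianchi and Egnell \cite{BE}. Compactness comes from an estimate for Racah coefficients, considered as eigenvectors of a Jacobi operator.

The estimate for Racah coefficients is proved in \S\ref{sec:Racah}. Section \ref{sec:largep} deals with large exponents: \S\ref{ssec:reps} fixes the notation, \S\ref{ssec:weight} treats weight vectors, and \S\ref{ssec:max} treats all other maximizers. Section \ref{sec:largespin} deals with large spin. In \S\ref{ssec:fourth} we show that a concentrated matrix coefficient forces an overlap with a coherent state, in \S\ref{ssec:limit} we pass to the Heisenberg group, and in \S\ref{ssec:local} we return to finite spin.

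\emph{Notations.}
Throughout, $N=2j$ is a positive integer and $p=2q$. Inner products are linear in the first variable, and the Haar measure $dg$ has mass $1$. The phrase ``$N\to\infty$'' refers to a sequence of values of $N$, and the dependence of vectors and parameters on the term of the sequence is suppressed.

\section{Racah coefficients}\label{sec:Racah}
For integers $0\le J,l\le N$ we consider the multiple of a $6j$-symbol
\[
R_l(J)=(-1)^{N+J}(N+1)\begin{Bmatrix}j&j&J\\ j&j&l\end{Bmatrix},
\]
so that $R_0(J)=1$. We need three standard formulas, see \cite[Ch.~9]{VMK} and \cite{SG}. The first two are
\begin{equation}\label{eq:norm}
\sum_{l=0}^N(2l+1)R_l(J)^2=\frac{(N+1)^2}{2J+1},\qquad
R_l(N)=\prod_{i=1}^l\frac{N+1-i}{N+1+i}.
\end{equation}
The third is the recurrence relation
\begin{equation}\label{eq:rec}
A_{l+1}R_{l+1}(J)+A_lR_{l-1}(J)=(2l+1)\,b_l\,R_l(J),
\end{equation}
where
\[
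A_l=l\big((N+1)^2-l^2\big),\qquad b_l=2J(J+1)+l(l+1)-N(N+2).
\]

An eigenvector of a Jacobi operator cannot have a large entry where the coefficients are almost constant. The following lemma makes this precise.

\begin{lem}\label{lem:jacobi}
Let $s\ge2$ be an integer, let $\ga,x_{-s},\dots,x_s\in\R$, and put $\eps_k=x_{k+1}+x_{k-1}-2\ga x_k$ for $|k|<s$. Then, with an absolute constant $C$,
\[
\sqrt s\,|x_0|\le C\big(\|x\|_2+s^2\|\eps\|_2\big).
\]
\end{lem}
\begin{proof}
Let $T_k$ and $U_k$ be the Chebyshev polynomials. By induction,
\[
\tfrac12(x_k+x_{-k})=T_k(\ga)x_0+\tfrac12\sum_{|i|<k}U_{k-1-|i|}(\ga)\,\eps_i,\qquad1\le k\le s.
\]
For $n<k$ we have $|U_n(\ga)|\le s\max\{1,|T_k(\ga)|\}$. So with $t_k=\min\{1,|T_k(\ga)|\}$,
\[
t_k|x_0|\le\tfrac12|x_k+x_{-k}|+s^{3/2}\|\eps\|_2 .
\]
The identity $T_{2k}=2T_k^2-1$ gives $\max\{t_k,t_{2k}\}\ge\frac12$, hence $\sum_{k=1}^st_k^2\ge\frac18\lfloor s/2\rfloor$. Now take the $\ell^2$-norm over $1\le k\le s$.
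\end{proof}

\begin{prop}\label{prop:Racah}
If $N\to\infty$, $J\ge N/2$ and $l/\sqrt N\to\infty$, then $R_l(J)\to0$.
\end{prop}
\begin{proof}
We may assume that $l/N$ converges. Suppose that the limit is $1$. Then $R_{l\pm1}(J)=O(1)$ by \eqref{eq:norm}, both $A_l$ and $A_{l+1}$ are $o(N^3)$, and $(2l+1)b_l\ge(1+o(1))N^3$. So the claim follows from \eqref{eq:rec}.

Suppose that the limit is smaller than $1$. The numbers
\[
y_n=\frac{\sqrt{(2n+1)(2J+1)}}{N+1}\,R_n(J)
\]
form a unit vector, and they satisfy
\[
\al_{n+1}y_{n+1}+\al_ny_{n-1}=b_ny_n,\qquad \al_n=\frac{A_n}{\sqrt{4n^2-1}}.
\]
Put $s=\lfloor(N^2/l)^{1/3}\rfloor$, so that $s\to\infty$ and $s=o(l)$. On the interval $|n-l|\le s$ the derivative of $\al_n$ with respect to $n$ is $O(l+N^2l^{-3})=O(l)$. So $\al_n-\al_l$ and $b_n-b_l$ are $O(sl)$ there, whereas $\al_l/N^2$ is bounded away from zero. We apply Lemma \ref{lem:jacobi} with $x_k=y_{l+k}$ and $2\ga=b_l/\al_l$. Since $s^2\|\eps\|_2=O(s^3l/N^2)=O(1)$, it gives $y_l^2=O(1/s)$. Therefore
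\[
R_l(J)^2=O\Big(\frac N{ls}\Big)=O\big((N/l^2)^{1/3}\big)\to0.\qedhere
\]
\end{proof}

\section{Large exponents}\label{sec:largep}

\subsection{The representations}\label{ssec:reps}
The space $\HH_N$ of the spin $j$ representation $\pi$ has an orthonormal basis $e_0,\dots,e_N$. The self-adjoint spin operators $S_1,S_2,S_3$, with $S_\pm=S_1\pm iS_2$, act by
\[
S_3e_n=(j-n)e_n,\qquad S_-e_n=\sqrt{(n+1)(N-n)}\,e_{n+1}.
\]
We write $u_n=\ip u{e_n}$. A unit vector is called a \emph{weight vector} if it is a multiple of some $\pi(g)e_n$, and a \emph{coherent state} if we can take $n=0$. Note that $e_N$ is coherent. For unit vectors $u,v$ and $q\ge1$ we put
\[
F_{u,v}(g)=\ip{\pi(g)u}{v},\qquad I_q(u,v)=(Nq+1)\int|F_{u,v}|^{2q}\,dg,
\]
and we use the first notation for arbitrary vectors as well. The number $I_q(u,v)$ is symmetric in $u$ and $v$, and it does not change when $u$ and $v$ are translated independently. By Schur's relations $I_1=1$, and \eqref{eq:main} states that $I_q\le1$.

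In Euler angles $\pi(g)=e^{-i\ph S_3}e^{-i\be S_2}e^{-i\theta S_3}$. With $t=\sin^2(\be/2)\in[0,1]$ the Haar measure is $dt\,d\ph\,d\theta/4\pi^2$. Up to the factor $e^{-ij(\ph+\theta)}$, which we drop whenever we use these coordinates,
\begin{equation}\label{eq:Euler}
F_{u,v}=\sum_{m,n=0}^Nu_n\overline{v_m}\,e^{i(m\ph+n\theta)}d_{mn}(\be),\qquad d_{mn}(\be)=\ip{e^{-i\be S_2}e_n}{e_m}\in\R.
\end{equation}
See \cite[Ch.~4]{VMK} for the functions $d_{mn}$. In particular
\begin{equation}\label{eq:binom}
d_{n0}(\be)^2=d_{0n}(\be)^2=\binom Nnt^n(1-t)^{N-n},
\end{equation}
so $I_q=1$ for two coherent states. For $N=2$ we have $d_{11}=1-2t$, so $I_q(e_1,e_1)=1$ as well. We call a pair of unit vectors \emph{exceptional} if $N=2$ and both are multiples of translates of $e_1$.

\subsection{Weight vectors}\label{ssec:weight}
In this subsection $0<n<N$ and $0\le m\le N$, and we put
\[
y=d_{mn},\qquad a=j-n,\qquad b=j-m,\qquad V=j(j+1)-a^2,\qquad\ka=\tfrac6{11}.
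\]
Since $|a|\le j-1$, we have $V\ge3|a|+2$ and $V\ge3j-1$.

\begin{lem}\label{lem:crit}
If $0<\be<\pi$ and $y'(\be)=0$, then $y(\be)^2\le\ka$.
\end{lem}
\begin{proof}
The unit vector $w=e^{i\be S_2}e_m$ is an eigenvector of $\cos\be\,S_3-\sin\be\,S_1$ for the eigenvalue $b$, and $y=\ip{e_n}w$. With $\xi=(a\cos\be-b)/\sin\be$ this gives $\ip{S_1e_n}w=\xi y$. The differential equation of $d_{mn}$ reads
\[
y''+\cot\be\;y'+(V-\xi^2)y=0,
\]
so at a critical point $\ip{S_2^2e_n}w=-y''=(V-\xi^2)y$. The vectors
\[
e_n,\qquad S_1e_n,\qquad (S_2^2-\tfrac12V)e_n=-\tfrac14(S_+^2+S_-^2)e_n
\]
are orthogonal. Their squared norms are $1$, $\frac12V$ and $\frac18(V^2-2V+3a^2)\le\frac16V^2$. With $z=2\xi^2/V$, Bessel's inequality for $w$ gives
\[
1\ge y^2\big(1+z+\tfrac32(1-z)^2\big)\ge\tfrac{11}6y^2.\qedhere
\]
\end{proof}

\begin{prop}\label{prop:weight}
Let $q\ge2$, and let $u,v$ be weight vectors that are not both coherent and do not form an exceptional pair. Then
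\[
I_q(u,v)\le\de_q:=\frac34+\frac{29q-18}{44}\,\ka^{q-1}.
\]
\end{prop}
\begin{proof}
We may take $u=e_n$ and $v=e_m$ as above. By Lemma \ref{lem:crit} every component of the set $\{y^2>\ka\}$ contains one of the end points $\be=0$, $\be=\pi$. The first can occur only if $a=b$, and the second only if $a=-b$.

If $a=b$, then $y=(1-t)^{|a|}P^{(0,2|a|)}_{j-|a|}(1-2t)$ in terms of a Jacobi polynomial. This is a product of positive powers of factors $1-t/t_i$ with $0<t_i\le1$, and $y=1-Vt+O(t^2)$. So $0\le y\le e^{-Vt}$ up to the first zero. If $a=-b$, the same holds for $|y|$ with $1-t$ in place of $t$.

Let $\nu\le2$ be the number of components. We have $x^q\le\ka^{q-1}x+(x^q-\ka^{q-1}x)_+$, and the last term is non-decreasing in $x\ge0$ and vanishes for $x\le\ka$. Hence
\[
\begin{split}
\int_0^1|y|^{2q}\,dt&\le\frac{\ka^{q-1}}{N+1}+\nu\int_0^\infty\big(e^{-2qVt}-\ka^{q-1}e^{-2Vt}\big)_+\,dt\\
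&=\frac{\ka^{q-1}}{N+1}+\frac{\nu}{2qV}\big(1-q\ka^{q-1}+(q-1)\ka^q\big).
\end{split}
\]
If $\nu=1$, then $a\ne0$, so $j\ge\frac32$. If $\nu=2$, then $a=b=0$, so $j\ge2$ and $V=j(j+1)$. In both cases
\[
\frac{\nu(Nq+1)}{2qV}\le\frac{\nu(j+\frac14)}V\le\frac34 .
\]
So $I_q\le q\ka^{q-1}+\frac34\big(1-q\ka^{q-1}+(q-1)\ka^q\big)=\de_q$.
\end{proof}

\subsection{Maximizers}\label{ssec:max}
The orbit in projective space of any other unit vector has three tangent directions. For a maximizer this has the following consequence.

\begin{prop}\label{prop:trace}
Let $q\ge2$, and let $(u,v)$ maximize $I_q$. If $u$ and $v$ are not both weight vectors, then
\[
I_q(u,v)\le\si_q\,I_{q-1}(u,v),\qquad\si_q=\frac{2q^3-q^2}{2q^3-3q+1}.
\]
\end{prop}
\begin{proof}
By symmetry we assume that $u$ is not a weight vector. Write $F_w=F_{w,v}$, $F=F_u$ and $\la=\int|F|^{2q}dg$. We define an operator $K\ge0$ and a symmetric form $B$ on $\HH_N$ by
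\[
\begin{split}
\ip{Kw}{w'}&=\frac1\la\int|F|^{2q-2}F_w\overline{F_{w'}}\,dg,\\
B(w,w')&=\frac1\la\int|F|^{2q-4}F^2\,\overline{F_w}\,\overline{F_{w'}}\,dg.
\end{split}
\]
Then $\Tr K=\la^{-1}\int|F|^{2q-2}dg$ and $|B(w,w')|^2\le\ip{Kw}w\ip{Kw'}{w'}$. We will show that
\begin{equation}\label{eq:trace}
\Tr K\ge1+\frac1{2q-1}+\frac1q.
\end{equation}
This proves the proposition, because $(Nq+1)/(N(q-1)+1)\le q/(q-1)$.

The Euler--Lagrange equation is $Ku=u$, that is,
\[
\int|F_u|^{2q-2}F_u\overline{F_w}\,dg=\la\ip uw,\qquad w\in\HH_N.
\]
Let $\mathcal X$ be the real span of the three operators $S_k-\ip{S_ku}u$. For $X\in\mathcal X$ and $s\in\R$ the pair $(e^{isX}u,v)$ is also a maximizer, so the equation holds with $e^{isX}u$ in place of $u$. Differentiation at $s=0$ gives
\[
q\ip{KXu}w-(q-1)B(Xu,w)=\ip{Xu}w.
\]
The form $B$ is antilinear in each variable. So for $Z\in\mathcal X+i\mathcal X$,
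\begin{equation}\label{eq:Z}
q\ip{KZu}{Zu}-(q-1)B(Z^*u,Zu)=\|Zu\|^2.
\end{equation}

As $u$ is not a weight vector, $\Re\ip{Xu}{Yu}$ is an inner product on $\mathcal X$. Choose an orthonormal basis $X_1,X_2,X_3$ with $X_3$ in the kernel of the skew form $\Im\ip{Xu}{Yu}$, and put $Z=X_1+iX_2$. Then $u$, $X_3u$, $Zu$ and $Z^*u$ are mutually orthogonal. The vector $u$ contributes $1$ to the trace. By \eqref{eq:Z} for $X_3$, the vector $X_3u$ contributes at least $1/(2q-1)$. If one of $Zu$, $Z^*u$ is zero, then the other is not, and by \eqref{eq:Z} it contributes $1/q$.

Otherwise let $k$ and $k^*$ be the Rayleigh quotients of $K$ at $Zu$ and $Z^*u$, and put $\eps=\|Z^*u\|^2/\|Zu\|^2$ and $x=1-qk^*$. Equation \eqref{eq:Z} for $Z$ and for $Z^*$ gives
\[
qk=1-\eps x,\qquad x\le(q-1)\sqrt{kk^*/\eps}.
\]
Suppose that $k+k^*<1/q$. Then $0\le qk<x$, and the first relation gives $qk^*=1-x<\eps x$. The second relation now gives $x\le(q-1)x/q$, which is impossible. So $k+k^*\ge1/q$, and \eqref{eq:trace} follows.
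\end{proof}

\begin{thm}\label{thm:largep}
Inequality \eqref{eq:main} holds for every spin and every real $p\ge16$. For unit vectors, equality holds if and only if both are coherent or they form an exceptional pair.
\end{thm}
\begin{proof}
Let $C_q$ be the maximum of $I_q$. Then $C_1=1$, and Propositions \ref{prop:weight} and \ref{prop:trace} give
\[
1\le C_q\le\max\{1,\de_q,\si_qC_{q-1}\},\qquad q\ge2.
\]
The function $\de_q$ decreases for $q\ge3$. We obtain the following bounds, from left to right.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccccc}
q&2&3&4&5&6&7&8\\ \hline
\si_q&\frac{12}{11}&\frac{45}{46}&\frac{112}{117}&\frac{225}{236}&\frac{396}{415}&\frac{637}{666}&\frac{960}{1001}\\
\de_q\le&1.25&1.22&1.12&1.01&0.93&0.93&0.93\\
C_q\le&1.25&1.23&1.18&1.125&1.074&1.028&1
\end{array}
\]
For $7\le r\le8$, H\"older's inequality gives
\[
C_r\le\frac{1.028\,(Nr+1)}{(7N+1)^{8-r}(8N+1)^{r-7}}\le1.028\cdot\frac{225}{224}<\frac{27}{26}.
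\]
Here we used that a weighted arithmetic mean of two numbers with ratio $h$ is at most $(1+h)^2/4h$ times the corresponding geometric mean, and $1\le h\le\frac87$.

We have $1-\si_q\ge(q-3)/2q^2$ for $q\ge8$. So $\si_q\le\frac{26}{27}$ on $[8,9]$ and $\si_q<1$ on $[8,\infty)$. By induction on $\lfloor q\rfloor$ it follows that $\si_qC_{q-1}<1$ and $C_q=1$ for all $q\ge8$. Since also $\de_q<1$, the two propositions leave only the stated maximizers.
\end{proof}

\section{Large spin}\label{sec:largespin}
From now on the norms $\|\cdot\|_p$ of functions on $SU(2)$ refer to the measure $dm=(N+1)dg$. So $\|F_{u,v}\|_p\le\|u\|\|v\|$ for $2\le p\le\infty$, with equality for $p=2$. For a unit vector $u$ we put
\[
\tau(u)=\max_g|\ip u{\pi(g)e_0}|^2 .
\]
Then $\tau(u)=1$ exactly for coherent states. We call $u$ \emph{centered} if $u_0=\sqrt{\tau(u)}$. Every unit vector can be centered by a translation and a change of phase. A centered vector has $u_1=0$, as one sees by differentiating at the identity.

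\subsection{Fourth moments}\label{ssec:fourth}
Let $P_J$, $0\le J\le N$, be the projection of $\HH_N\otimes\HH_N$ onto its component of spin $J$, and put $p_J(u)=\|P_J(u\otimes u)\|^2$. The function $F_{u,v}^2$ is a sum of matrix coefficients of these components, so
\begin{equation}\label{eq:fourth}
\|F_{u,v}\|_4^4=\sum_{J=0}^Nx_J,\qquad x_J=\frac{N+1}{2J+1}\,p_J(u)p_J(v).
\end{equation}

Under conjugation the operators on $\HH_N$ also split into components of spin $l=0,\dots,N$. Let $(Y_{l\mu})_\mu$ be a self-adjoint basis of the $l$-th component, orthonormal for the Hilbert--Schmidt inner product, and put $E_l=\sum_\mu Y_{l\mu}\otimes Y_{l\mu}$. By the formula for the scalar product of two tensor operators \cite[(7.1.6)]{Ed}, $E_l$ acts on the range of $P_J$ as the number $(2l+1)R_l(J)/(N+1)$. Since $\sum_\mu Y_{l\mu}^2=(2l+1)/(N+1)$, the Cauchy--Schwarz inequality shows that $|R_l(J)|\le1$.

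The $E_l$ form an orthogonal basis of the invariant operators on $\HH_N\otimes\HH_N$, and $\Tr E_l^2=2l+1$. Expanding $P_J$ in this basis we find
\begin{equation}\label{eq:cross}
\frac{N+1}{2J+1}\,p_J(u)=\sum_{l=0}^NR_l(J)\,a_l,\qquad a_l=\sum_\mu\ip{Y_{l\mu}u}u^2 .
\end{equation}
For a unit vector $u$ the numbers $a_l$ are non-negative and have sum $1$.

\begin{prop}\label{prop:vanish}
Let $u,v$ be unit vectors. If $N\to\infty$ and $\tau(u)\to0$, then $\|F_{u,v}\|_{p}\to0$ for every $2<p<\infty$.
\end{prop}
\begin{proof}
By interpolation it is enough to consider $p=4$. From \eqref{eq:cross} with $J=N$ and \eqref{eq:fourth} with $v=e_0$ we get
\[
\sum_lR_l(N)a_l=\|F_{u,e_0}\|_4^4\le\tau(u)\to0.
\]
By \eqref{eq:norm} the numbers $R_l(N)$ are positive, and for fixed $L$ they are bounded away from zero on $l\le L\sqrt N$. So $\sum_{l\le L\sqrt N}a_l\to0$, and this remains true if $L$ tends to infinity slowly enough. Proposition \ref{prop:Racah} and the bound $|R_l(J)|\le1$ then show that \eqref{eq:cross} tends to zero, uniformly for $J\ge j$. Since $\sum_Jp_J(v)=1$, we obtain $\sum_{J>j}x_J\to0$.

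The other terms are controlled by the Casimir operator. Let $\nabla$ consist of the three left invariant vector fields corresponding to $iS_1,iS_2,iS_3$. A matrix coefficient of spin $J$ is an eigenfunction of $-\nabla\cdot\nabla$ for the eigenvalue $J(J+1)$. So for $F=F_{u,v}$,
\[
\begin{split}
j(j+1)\sum_Jx_J&=\int\nabla F\cdot\overline{\nabla(|F|^2F)}\,dm\le3\int|F|^2|\nabla F|^2\,dm\\
&=\frac34\int|\nabla(F^2)|^2\,dm=\frac34\sum_JJ(J+1)x_J.
\end{split}
\]
We bound $J(J+1)$ by $j(j+1)$ for $J\le j$ and by $4j(j+1)$ for $J>j$. This gives $\sum_Jx_J\le12\sum_{J>j}x_J\to0$.
\end{proof}

\subsection{The limit of infinite spin}\label{ssec:limit}
We identify $\ell^2(\mathbb Z_{\ge0})$ with the Fock space by $e_n\mapsto\zeta^n/\sqrt{n!}$. The Weyl operators and the rotations are
\[
W_zf(\zeta)=e^{z\zeta-|z|^2/2}f(\zeta-\bar z),\qquad f_\theta(\zeta)=f(e^{i\theta}\zeta),
\]
and $dz$ denotes Lebesgue measure on $\C$ divided by $\pi$. The inequalities in the next theorem, and the cases of equality for $q>1$, are due to Lieb \cite{L90}. For the cases of equality in the entropy inequality see \cite{Ex}. We have transferred the statements by the Bargmann transform.

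\begin{thm}\label{thm:Lieb}
Let $f,h$ be unit vectors in the Fock space, and let $\Psi(z)=|\ip{W_zf}h|^2$. Then $\int\Psi\,dz=1$, and
\[
\int_\C\Psi^q\,dz\le\frac1q\quad(q>1),\qquad-\int_\C\Psi\log\Psi\,dz\ge1 .
\]
Equality holds in one of these inequalities only if $f$ and $h$ are matched Gaussians, that is, both are of the form $Ce^{\al\zeta^2+b\zeta}$ with the same $\al$.
\end{thm}

We consider $\HH_N$ as a subspace of $\ell^2(\mathbb Z_{\ge0})$. For $t=x/N$ and $N\to\infty$ we have $d_{mn}(\be)\to\ip{W_{\sqrt x}e_n}{e_m}$; this is the limit from Jacobi to Laguerre polynomials. Suppose that $u\to f$ and $v\to h$ in norm. In the variables $(x,\ph,\theta)$ the function \eqref{eq:Euler} then converges pointwise to $\ip{W_zf_{\theta+\ph}}h$, where $z=\sqrt xe^{i\ph}$. The $L^2$-norms converge as well. So the convergence holds in $L^2$ and, the functions being uniformly bounded, in $L^{2r}$ for $r\ge1$. It follows that
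\begin{equation}\label{eq:limit}
\|F_{u,v}\|_{2r}^{2r}\to\frac1{2\pi}\int_0^{2\pi}\!\!\int_\C|\ip{W_zf_\theta}h|^{2r}\,dz\,d\theta\le\frac{(\|f\|\|h\|)^{2r}}r,
\end{equation}
and that the region $t>\frac12$ contributes $o(1)$ to the left hand side.

A general sequence may have mass near $e_0$, near $e_N$, and in between. We call a sequence of unit vectors $u\in\HH_N$, $N\to\infty$, \emph{regular} if the limits
\[
f^+_n=\lim u_n,\qquad f^-_n=\lim u_{N-n}
\]
exist for all $n\ge0$, and we call $s=\|f^+\|^2+\|f^-\|^2\le1$ its \emph{polar mass}. Every sequence has a regular subsequence. For $r>1$ we define
\[
\Lambda_r=\limsup_{N\to\infty}\ \max_{\|u\|=\|v\|=1}\|F_{u,v}\|_{2r}^{2r}\in[1/r,1].
\]

\begin{lem}\label{lem:split}
If $u$ is regular with polar mass $s$, then for all unit vectors $v$ and $r>1$,
\[
\limsup\|F_{u,v}\|_{2r}^{2r}\le\big(s^r+(1-s)^r\big)\Lambda_r.
\]
\end{lem}
\begin{proof}
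Let $M<N/2$ tend to infinity so slowly that
\[
\sum_{n\le M}\big(|u_n-f_n^+|^2+|u_{N-n}-f_n^-|^2\big)\to0 .
\]
Put $u''=\sum_{M<k<N-M}u_ke_k$ and $u'=u-u''$, and write $F'=F_{u',v}$, $F''=F_{u'',v}$. Then $\|u'\|^2\to s$. Since $|F_{e_n,v}|$ does not depend on $\theta$, we have for every $n$
\[
\|F_{e_n,v}F''\|_2^2=\sum_{M<k<N-M}|u_k|^2\,\|F_{e_n,v}F_{e_k,v}\|_2^2\le\max_{M<k<N-M}\|F_{e_k,v}\|_4^2 .
\]
By \eqref{eq:binom} and Stirling's formula, $\tau(e_k)\to0$ uniformly for these $k$. So the right hand side tends to zero by Proposition \ref{prop:vanish}. Up to an arbitrarily small error in norm, $u'$ is a combination of a bounded number of basis vectors. Hence $\|F'F''\|_2\to0$.

Let $\eps>0$. The set where $|F'|>\eps$ has measure at most $\eps^{-2}$, so
\[
\int|F'|^{2r-1}|F''|\,dm\le\eps^{2r-2}+\eps^{-1}\|F'F''\|_2 .
\]
Therefore this integral tends to zero, and so does the one with $F'$ and $F''$ interchanged. We conclude that $\|F'+F''\|_{2r}^{2r}=\|F'\|_{2r}^{2r}+\|F''\|_{2r}^{2r}+o(1)$, which gives the result.
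\end{proof}

The two poles do not decouple in this way, because a rotation that fixes one of them also fixes the other.

\begin{lem}\label{lem:poles}
Let $u$ and $v$ be regular with polar mass $1$, with limits $f^\pm$ and $h^\pm$. Write $\|f^+\|=\cos\al$ and $\|h^+\|=\cos\ga$, where $\al,\ga\in[0,\frac\pi2]$. Then for $r>1$
\begin{equation}\label{eq:poles1}
\limsup\|F_{u,v}\|_{2r}^{2r}\le\frac1{2r}\sum_\pm\big(|\cos(\al\pm\ga)|^{2r}+|\sin(\al\pm\ga)|^{2r}\big).
\end{equation}
If $\al=\ga=\frac\pi4$, then moreover
\begin{equation}\label{eq:poles2}
\limsup\|F_{u,v}\|_{2r}^{2r}\le\frac1r\Big(\frac34\Big)^{\min\{r-1,1\}}.
\end{equation}
\end{lem}
\begin{proof}
Write $u=u_++u_-$, where $u_+$ contains the terms with $n\le j$, and split $v$ likewise. Put $F_{+-}=F_{u_+,v_-}$, and so on. We have $u_+\to f^+$ and $v_+\to h^+$ in norm, so \eqref{eq:limit} applies to $F_{++}$. The rotation $e^{-i\pi S_2}$ maps $e_n$ to $\pm e_{N-n}$, and multiplication by it on either side replaces $t$ by $1-t$. So the bound in \eqref{eq:limit} applies to all four functions. Asymptotically $F_{++}$ and $F_{--}$ are supported in $t<\frac12$, and $F_{+-}$ and $F_{-+}$ in $t>\frac12$.

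For fixed $\psi$, multiplying $u_n$ by $e^{in\psi/N}$ does not change $\|F_{u,v}\|_{2r}$, and it turns $u$ into $u_++e^{i\psi}u_-+o(1)$. Hence
\begin{equation}\label{eq:psi}
\|F_{u,v}\|_{2r}^{2r}=\|F_{++}+e^{i\psi}F_{--}\|_{2r}^{2r}+\|F_{+-}+e^{i\psi}F_{-+}\|_{2r}^{2r}+o(1).
\end{equation}
We average over $\psi\in\{0,\pi\}$ and use Hanner's inequality \cite[Thm.~2.5]{LL},
\[
\|a+b\|_p^p+\|a-b\|_p^p\le(\|a\|_p+\|b\|_p)^p+\big|\|a\|_p-\|b\|_p\big|^p,\qquad p\ge2.
\]
Its right hand side increases in both norms, so \eqref{eq:limit} gives \eqref{eq:poles1}.

For \eqref{eq:poles2} we average over $\psi\in\{0,\pm\frac{2\pi}3\}$. For complex numbers $a,b$, not both zero, the quantity $|a+e^{i\psi}b|^2/(|a|^2+|b|^2)$ is at most $2$, has mean $1$, and has mean square at most $\frac32$. So the mean of its $r$-th power is at most $(\frac32)^{r-1}$ if $r\le2$, and at most $\frac32\cdot2^{r-2}$ if $r\ge2$. By Minkowski's inequality and \eqref{eq:limit}, each of the two pairs of functions in \eqref{eq:psi} satisfies $\limsup\int(|a|^2+|b|^2)^rdm\le2^{-r}/r$. This gives \eqref{eq:poles2}.
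\end{proof}

\begin{prop}\label{prop:Lambda}
For $r>1$ we have $\Lambda_r=1/r$.
\end{prop}
\begin{proof}
Take centered regular sequences $u,v$ along which $\|F_{u,v}\|_{2r}^{2r}\to\Lambda_r$. By Proposition \ref{prop:vanish} their polar masses are positive, and by Lemma \ref{lem:split} they are then equal to $1$. So \eqref{eq:poles1} applies, and its right hand side is at most $1/r$.
\end{proof}

In the next proposition the exponent is allowed to tend to $1$.

\begin{prop}\label{prop:compact}
Let $N\to\infty$, $1<q\le8$ and $\eps\to0$, and suppose that
\[
I_q(u,v)\ge1-\eps(q-1).
\]
Then $\tau(u)\to1$ and $\tau(v)\to1$.
\end{prop}
\begin{proof}
It is enough to prove this along a subsequence. So we assume that $q\to q_0\in[1,8]$ and that $u,v$ are centered and regular. Put $\Phi=|F_{u,v}|^2$, and let $\mu(r)=r^{-1/(r-1)}$, extended continuously by $\mu(1)=1/e$. Since $\Phi\,dm$ is a probability measure, $(\int\Phi^rdm)^{1/(r-1)}$ increases with $r$. Also $\int\Phi^qdm\ge I_q/q$. Therefore
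\begin{equation}\label{eq:lower}
\liminf\Big(\int\Phi^r\,dm\Big)^{1/(r-1)}\ge\mu(q_0),\qquad r>q_0.
\end{equation}
Consequently, if $\limsup\int\Phi^rdm\le\Gamma(r)/r$ for all $r>q_0$, then
\begin{equation}\label{eq:test}
\liminf_{r\downarrow q_0}\Gamma(r)^{1/(r-1)}\ge1 .
\end{equation}

By \eqref{eq:lower} and Proposition \ref{prop:vanish}, the limits $f^+$ and $h^+$ are non-zero. For $0<s<1$ the function $\Gamma(r)=s^r+(1-s)^r$ violates \eqref{eq:test}, since $\Gamma(r)<1$ for $r>1$, $\Gamma(1)=1$ and $\Gamma'(1)<0$. So by Lemma \ref{lem:split} and Proposition \ref{prop:Lambda} both polar masses are $1$. In the same way \eqref{eq:poles1} forces $\al+\ga$ and $\al-\ga$ to be multiples of $\frac\pi2$, and \eqref{eq:poles2} excludes $\al=\ga=\frac\pi4$. Hence $\al=\ga=0$, which means that $u\to f$ and $v\to h$ in norm for unit vectors $f,h$.

Put $\Psi(z,\theta)=|\ip{W_zf_\theta}h|^2$. We insert \eqref{eq:limit} in \eqref{eq:lower} and let $r\downarrow q_0$. With respect to $dz\,d\theta/2\pi$ this gives $\int\Psi^{q_0}\ge1/q_0$ if $q_0>1$, and $-\int\Psi\log\Psi\le1$ if $q_0=1$. By Theorem \ref{thm:Lieb}, $f_\theta$ and $h$ are matched Gaussians for almost all $\theta$. Rotation multiplies the coefficient of $\zeta^2$ in the exponent by $e^{2i\theta}$, so this coefficient is zero. Thus $f$ and $h$ are of the form $Ce^{b\zeta}$. By \eqref{eq:binom} such unit vectors are norm limits of coherent states of $\HH_N$, and the proposition follows.
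\end{proof}

\subsection{The inequality near coherent states}\label{ssec:local}
We need a Taylor estimate whose error is proportional to $q-1$.

\begin{lem}\label{lem:Taylor}
There is a constant $c_1$ such that for $1\le q\le8$ and $z\in\C$
\[
|1+z|^{2q}\le1+2q\,\Re z+q(q-1)\Re(z^2)+q^2|z|^2(1+c_1|z|)^{2(q-1)}.
\]
\end{lem}
\begin{proof}
Let $D=|1+z|^{2q}-1-2q\,\Re z-q(q-1)\Re(z^2)$. For $|z|\le\frac12$ the function $D-q^2|z|^2$ is smooth in $(q,z)$, is $O(|z|^3)$, and vanishes for $q=1$. So it is at most a constant times $(q-1)|z|^3$. On the other hand
\[
(1+c_1|z|)^{2(q-1)}-1\ge4(q-1)|z|\log(1+\tfrac12c_1),
\]
so the inequality holds there if $c_1$ is large.

For $|z|\ge\frac12$ put $L=(1+|z|)^{2(q-1)}$. Then $|1+z|^{2q}\le L|1+z|^2$ and $L-1\le2(q-1)L|z|$, so
\[
\begin{split}
D&\le L|z|^2+(L-1)(1+2|z|)+2(q-1)|z|+8(q-1)|z|^2\\
&\le L|z|^2\big(1+20(q-1)\big)\le|z|^2(3e^{10}|z|)^{2(q-1)}.\qedhere
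\end{split}
\]
\end{proof}

\begin{prop}\label{prop:local}
There is an absolute constant $\eps_0>0$ such that for $N\ge2$, $1\le q\le8$ and unit vectors with $\tau(u)\tau(v)\ge1-\eps_0$,
\[
I_q(u,v)\le1-\tfrac13(q-1)\big(1-\tau(u)\tau(v)\big).
\]
\end{prop}
\begin{proof}
All constants $c_i$ below are absolute. We center the vectors and write $u=u_0(e_0+u')$, $v=v_0(e_0+v')$, where $u',v'$ are orthogonal to $e_0$ and $e_1$. Put
\[
a=\|u'\|^2,\qquad b=\|v'\|^2,\qquad x=a+b+ab,
\]
so that $\tau(u)\tau(v)=1/(1+x)$. Then $F_{u,v}=u_0v_0(F_0+E)$, where
\[
F_0=(1-t)^{N/2},\qquad E=F_{u',e_0}+F_{e_0,v'}+F_{u',v'} .
\]
We have $c_1|E|\le\eta:=c_1\sqrt{3x}$, and we may assume that $\eta\le1$.

We apply Lemma \ref{lem:Taylor} to $z=E/F_0$. By \eqref{eq:Euler}, for fixed $t<1$ this is a polynomial in $e^{i\ph}$ and $e^{i\theta}$ without constant term. So $z$ and $z^2$ have mean zero in the angles, and
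\begin{equation}\label{eq:local}
(1+x)^qI_q(u,v)\le1+q^2(Nq+1)\int|E|^2\omega\,dg,\qquad\omega=(F_0+\eta)^{2(q-1)}.
\end{equation}
The weight $\omega$ depends only on $t$, so the terms of \eqref{eq:Euler} are orthogonal with respect to $\omega\,dg$.

The function $\omega$ is non-increasing in $t$. By \eqref{eq:binom} the ratio of the probability densities $(N+1)d_{n0}^2$ and $(N+1)d_{20}^2$ is non-decreasing in $t$ for $n\ge2$. Hence $\int d_{n0}^2\,\omega\,dt\le\int d_{20}^2\,\omega\,dt$ for these $n$. Moreover,
\[
\omega-F_0^{2(q-1)}\le2(q-1)\,\omega\log(1+\eta/F_0)\le c_2(q-1)\sqrt{\eta/F_0}.
\]
The beta integral gives
\[
q^2(Nq+1)\int_0^1d_{20}^2F_0^{2(q-1)}dt=\frac{q(N-1)}{Nq-1}\le1,\qquad(N+1)\int_0^1d_{20}^2F_0^{-1/2}dt\le c_3 .
\]
So the first two terms of $E$ contribute at most $(1+c_4(q-1)\sqrt\eta)(a+b)$ to the right hand side of \eqref{eq:local}. Since $\omega\le4^{q-1}$, the third term contributes at most $q^34^{q-1}ab\le(1+c_5(q-1))ab$. For small $\eps_0$ we obtain
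\[
(1+x)^qI_q(u,v)\le1+x+\tfrac12(q-1)x\le(1+x)^q-\tfrac12(q-1)x .
\]
This proves the proposition, provided that also $(1+x)^8\le\frac32$.
\end{proof}

\begin{thm}\label{thm:largespin}
There are absolute constants $j_0$ and $c>0$ such that the following holds for all $j\ge j_0$ and all unit vectors $u,v\in\HH_{2j}$.
\begin{enumerate}
\item[(i)] Inequality \eqref{eq:main} holds for every real $p\ge2$. For $p>2$ equality holds if and only if $u$ and $v$ are coherent.
\item[(ii)] For $1\le q\le8$,
\[
I_q(u,v)\le1-c(q-1)\big(1-\tau(u)\tau(v)\big).
\]
\item[(iii)] The entropy of $\Phi=|F_{u,v}|^2$ satisfies
\[
-(2j+1)\int\Phi\log\Phi\,dg\ge\frac{2j}{2j+1}+c\big(1-\tau(u)\tau(v)\big).
\]
\end{enumerate}
\end{thm}
\begin{proof}
Suppose that (ii) fails for every choice of $j_0$ and $c$. Then there is a sequence with $N\to\infty$, $\eps\downarrow0$, $1<q\le8$ and
\[
I_q(u,v)>1-\eps(q-1)\big(1-\tau(u)\tau(v)\big).
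\]
Proposition \ref{prop:compact} gives $\tau(u)\tau(v)\to1$, and this contradicts Proposition \ref{prop:local}. So (ii) holds, and we take $j_0>1$. Part (i) follows from (ii) for $p\le16$ and from Theorem \ref{thm:largep} for $p\ge16$. Both sides of (ii) are equal to $1$ at $q=1$, and comparing their derivatives there gives (iii).
\end{proof}

\begin{rem}\label{rem:final}
(i) Let $\rho$ and $\rho'$ be density matrices on $\HH_N$, and let $\Phi(g)=\Tr(\pi(g)\rho\,\pi(g)^*\rho')$. By convexity, $\int\Phi^qdg\le1/(Nq+1)$ in the ranges of Theorems \ref{thm:largep} and \ref{thm:largespin}, and for $j\ge j_0$ the entropy of $\Phi$ is at least $2j/(2j+1)$. So for these spins no covariant measurement with outcomes in $SU(2)$ has a smaller minimal output entropy than the coherent state measurement.

(ii) Highest weight vectors are not extremal for all compact groups. In the representation of $SO(n)$ on $\C^n$, the matrix coefficient of a real unit vector has fourth moment $3/(n(n+2))$, and that of a highest weight vector has fourth moment $2/((n-1)(n+2))$. The first number is the larger one for $n\ge4$. The two agree for $n=3$, which is the exceptional pair.

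(iii) We expect that \eqref{eq:main} also holds for $j<j_0$ and $2<p<16$, with the extremizers of Theorem \ref{thm:largep}. This case remains open.
\end{rem}

\end{document}
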